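# Exact dispersion law and correlation tails of a growing interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the decay of the stationary slope correlations of the one dimensional noisy Burgers equation along rays $x=vt$, at arbitrary noise strength. In natural units the rate is $4|v|^3/27$ for $|v|\le 3/2$ and $(|v|-1/2)^2/2$ beyond. The associated dispersion law is exactly $|k|^{3/2}$ up to $|k|=1$, where it passes to a diffusive branch through a second order transition. We also obtain the amplitude on the diffusive branch, bounds valid at all times, and the growth rates of all real moments of the response function.

## 1. Introduction

A surface growing under a random drive is one of the simplest systems maintained far from equilibrium. Its standard continuum description is the Kardar-Parisi-Zhang (KPZ) equation [1] for the height $h$,

$$
\frac{\partial h}{\partial t}=\nu\nabla^2h+\frac\lambda2(\nabla h)^2+\eta ,\qquad
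\langle\eta(x,t)\eta(0,0)\rangle=\Delta\,\delta(x)\delta(t). \tag{1}
$$

The slope $u=\nabla h$ obeys the noisy Burgers equation

$$
\frac{\partial u}{\partial t}=\nu\nabla^2u+\lambda u\nabla u+\nabla\eta . \tag{2}
$$

In one dimension the stationary slope is a white noise, so the dynamics shows up in the two-time correlations $\langle u(x,t)u(0,0)\rangle$.

Fogedby [2,3] analysed (2) at weak noise as a gas of solitons. He obtained a dispersion law for the noise-induced soliton and a transition probability for a soliton pair,

$$
|E|=\frac23\frac{\lambda}{\nu^{1/2}}\Pi^{3/2},\qquad
P(x,t)\propto\exp\Big(-\frac43\frac{\nu}{\Delta\lambda^2}\frac{x^3}{t^2}\Big), \tag{3}
$$

and argued that the dispersion law governs the slope correlations through a spectral representation. That step is heuristic. It fixes neither the coefficients for the correlations nor the range in which the fractional power applies.

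Much has been established since. Prähofer and Spohn [4] found the scaling function of the correlations, with a numerical tail $\exp(-0.295|y|^3)$. Balázs, Quastel and Seppäläinen [5] proved that the width is of order $t^{2/3}$. Fredholm determinant formulas exist at finite time [6,7], and cubic exponential tail bounds, without sharp constants, are known for lattice models [8]. Upper-tail deviations of the height are also well understood [9–12]. To our knowledge these works do not give the correlations of (2) at distances proportional to $t$, where the scaling function no longer applies.

Here we solve that problem without assuming weak noise. We use a moment identity of the type due to Rains and to Emrah, Janjigian and Seppäläinen [13,8], and a continuum version of the randomly walking shocks of the exclusion process [14]. Both are derived in section 3. Section 4 gives lower bounds from soliton-shaped profiles, which are suggested by the limit shapes in [10–12]. Section 5 gives the matching upper bounds and the dispersion law.

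## 2. The noisy Burgers equation

Take $\lambda>0$, which costs nothing since $h\to-h$ reverses its sign. We measure length, time and height in the units

$$
x_0=\frac{8\nu^3}{\lambda^2\Delta},\qquad t_0=\frac{x_0^2}{2\nu},\qquad \frac{2\nu}{\lambda}. \tag{4}
$$

Then $\nu=1/2$ and $\lambda=\Delta=1$, and no parameter remains.

As usual, (1) is defined by requiring $e^h$ to solve the Itô equation $\partial_tZ=\frac12\nabla^2Z+\eta Z$. Let $Z(x,y)$ be its Green function from $(y,0)$ to $(x,t)$, and let $K_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. Let $B$ be a two-sided standard Brownian motion independent of $\eta$, with $B(0)=0$. For Lipschitz $g$ with $g(0)=0$, the initial height $B+g$ gives at time $t$ the height and the growth

$$
h^g(x)=\ln\int dy\,Z(x,y)e^{B(y)+g(y)},\qquad D^g=h^g-B-g. \tag{5}
$$

For $g(y)=ay$ we write $h^a$ and $D^a$. The stationary interface is $h^0$. Its response to a change of the initial height is a random probability density, whose average is the slope correlation [15,16]:

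$$
\rho(x)=\frac{\delta h(0,t)}{\delta h(x,0)}=Z(0,x)e^{B(x)-h^0(0)},\qquad
S(x,t)\equiv\langle u(x,t)u(0,0)\rangle=\langle\rho(x)\rangle . \tag{6}
$$

The variables $\rho(x)$ and $\rho(-x)$ have the same law. For $v\ge0$ define

$$
I_p(v)=\begin{cases}
\frac16\big[v^3-(v-p)^3\big], & p\le0,\\[2pt]
\frac p2\big(v-\frac p2\big)^2, & 0\le p\le \frac23v,\\[2pt]
\frac4{27}v^3, & p\ge\frac23v .
\end{cases} \tag{7}
$$

**Theorem 1.** *For every real $p$, uniformly for bounded $v$,*

$$
\lim_{t\to\infty}\frac1t\ln\langle\rho(vt)^p\rangle=-I_p(|v|). \tag{8}
$$

*In particular $\ln S(vt,t)=-tI_1(|v|)+O(\sqrt t)$. For $p>0$ and $x\ge0$,*

$$
\Big\langle\Big(\int_x^\infty\rho\Big)^p\Big\rangle\le e^{-tI_p(x/t)}\qquad(t>0), \tag{9}
$$

$$
\langle\rho(x)^p\rangle\le C_p\,(t+x^2)^{2p}\,e^{-tI_p(x/t)}\qquad(t\ge1). \tag{10}
$$

On the fast branch the correlation function itself can be identified. Put

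$$
S_0(x,t)=K_t(x-t/2)-Q(x),\qquad Q(x)=\int_x^\infty dy\,K_t(y-t/2). \tag{11}
$$

**Theorem 2.** *We have $S\ge S_0$ for all $x$ and all $t>0$. For $x\ge 3t/2$,*

$$
\int_x^\infty dy\,(S-S_0)\le 2e^{-tI_2(x/t)}\quad(t>0),\qquad
S-S_0\le C(t+x^2)^2e^{-tI_2(x/t)}\quad(t\ge1). \tag{12}
$$

*Consequently, for fixed $v>3/2$,*

$$
S(vt,t)=\frac{v-3/2}{v-1/2}\,\frac{e^{-t(v-1/2)^2/2}}{\sqrt{2\pi t}}\,\big[1+O(1/t)\big]. \tag{13}
$$

**Theorem 3.** *For every real $k$,*

$$
\Lambda(k)\equiv\lim_{t\to\infty}\frac1t\ln\int dx\,e^{kx}S(x,t)=
\begin{cases}|k|^{3/2},&|k|\le1,\\ \frac12(k^2+|k|),&|k|\ge1.\end{cases} \tag{14}
$$

*For $|k|>1$ there is $c=c(k)>0$ such that*

$$
\int dx\,e^{kx}S(x,t)=\Big(1-\frac1{|k|}\Big)e^{t\Lambda(k)}\big[1+O(e^{-ct})\big]. \tag{15}
$$

Besides (6), the proofs use five known facts.

*(a) Symmetries and moments* [17]. The field $Z(x,y)/K_t(x-y)$ is continuous and positive, has mean one, and has finite moments of all positive and negative orders. Its law is unchanged by translating $x$ or $y$, by exchanging them, or by reversing both signs. Jensen's inequality with respect to $K_t(x-y)dy$ then gives, for every real $q$,

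$$
\langle e^{qD^g(x)}\rangle\le C(q,t,\sup|g'|), \tag{16}
$$

and Cauchy-Schwarz gives $S(x,t)\le C_tK_t(x)e^{|x|}$. The process $D^a(x)$ is stationary and ergodic, being a translation-covariant function of white noises. Its mean is $c_t+a^2t/2$, where $c_t=\langle h^0(0)\rangle$ [16].

*(b) Stationarity and time reversal* [18,19]. The increments of $h^a$ are those of a Brownian motion with drift $a$. The increments of the pair $(B,h^0)$ have the same joint law as those of $(-h^0,-B)$. The latter holds because the reversed stationary slope is an energy solution with the opposite sign of $\lambda$, and energy solutions agree in law with the solution above [19].

*(c) Association* [20]. Increasing functions of the variables $Z(0,y)$, $y\in\mathbb R$, are nonnegatively correlated. The same is true of the variables $B(y)$, and hence of the two independent families together. The property passes to limits of Riemann sums.

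*(d) Gibbs property* [21]. For $t\ge1$, the curve $H(y)=\ln Z(0,y)$ can be coupled with a second continuous curve $H_2$ as follows. Given $H_2$ and the values of $H$ outside a bounded interval, $H$ on that interval is a standard Brownian bridge reweighted by $\exp(-\int e^{H_2-H})$.

*(e) Tails* [22,23]. The process $A(y)=H(y)+y^2/2t+t/24$ is stationary. There are constants $C,c>0$ such that, for $t\ge1$, $r>0$ and $0<\ell\le t^{2/3}$,

$$
\begin{gathered}
P\big(A(0)>rt^{1/3}\big)\le Ce^{-cr^{3/2}},\qquad P\big(A(0)<-rt^{1/3}\big)\le Ce^{-cr^{5/2}},\\
P\Big(\sup_{[0,\ell]}|A-A(0)|>r\sqrt\ell\Big)\le Ce^{-cr^{3/2}} .
\end{gathered}\tag{17}
$$

## 3. The tilted measure approach

In this section $t>0$ is fixed. We need two identities for initial profiles with a kink. A change of drift on a whole half line is a singular change of measure, so we switch it off along a long ramp.

Fix real $a$ and $\theta$. Let $\phi_L(y)=\theta(1-y/L)$ on $[0,L]$ and zero elsewhere, and let $g_L(y)=ay+\int_0^y\phi_L$. A bar will denote the average over $[0,L]$, so that $\int\phi_L\,df=\theta(\overline f-f(0))$ for continuous $f$. As $L\to\infty$, dominated convergence gives $h^{g_L}\to h^{ay+\theta y_+}$ pointwise, where $y_+=\max(y,0)$. We claim that, in $L^1$,

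$$
\overline{D^{g_L}}\longrightarrow m(a,\theta)=c_t+\frac t2\int_0^1dr\,(a+\theta r)^2 . \tag{18}
$$

To prove this, divide $[0,L]$ into $n$ equal blocks. Let $x\ge\sqrt L$ lie in a block at whose midpoint $g_L'=\kappa$. Then $|g_L(x+z)-g_L(x)-\kappa z|\le\varepsilon(z)$, where

$$
\varepsilon(z)=|\theta z|\big(n^{-1}+L^{-1/2}+\mathbf 1_{|z|>\sqrt L}\big).
$$

Let $\tilde\rho(z)$ be the probability density proportional to $Z(x,x+z)e^{B(x+z)+\kappa z}$. Its mean is $S(z-\kappa t,t)$ by (a). Jensen's inequality gives $|D^{g_L}(x)-D^\kappa(x)|\le\ln\int\tilde\rho\, e^{\varepsilon}$, and therefore

$$
\langle|D^{g_L}(x)-D^\kappa(x)|\rangle\le\ln\int dz\,S(z-\kappa t,t)\,e^{\varepsilon(z)} .
$$

The right side vanishes uniformly in the block as $L\to\infty$ and then $n\to\infty$. The interval $[0,\sqrt L]$ is negligible by (16). The ergodic theorem for $D^\kappa$ in each block now proves (18).

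By (16) and Jensen's inequality, every exponential moment of $\overline{D^{g_L}}$ is bounded in $L$. We may thus pass to the limit inside the averages below.

*The moment identity.* By (b), $h^a-ay=B+D^a$ has standard Brownian increments. Hence

$$
1=\Big\langle e^{\int\phi_Ld(B+D^a)-\frac12\int\phi_L^2}\Big\rangle
=\Big\langle e^{\theta\left(\overline{D^{g_L}}-D^{g_L}(0)\right)}\Big\rangle ,
$$

where the second step is the Cameron-Martin formula. Define

$$
Z_\pm(\kappa)=\int_{\pm y>0}dy\,Z(0,y)e^{B(y)+\kappa y}.
$$

Letting $L\to\infty$ and writing $b=a+\theta$, we obtain for all real $a$ and $b$

$$
\big\langle[Z_-(a)+Z_+(b)]^{a-b}\big\rangle=\exp\Big[(a-b)c_t+\frac t6(a^3-b^3)\Big]. \tag{19}
$$

*The unit shock.* Now take $a=0$ and $\theta=1$. Let $F$ be a bounded continuous function of finitely many increments of a profile. We apply the Cameron-Martin formula, time reversal, and the Cameron-Martin formula again:

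$$
\begin{aligned}
\langle F(h^{g_L})\rangle
&=\big\langle F(h^0)\,e^{\int\phi_LdB-\frac12\int\phi_L^2}\big\rangle
=\big\langle F(-B)\,e^{-\int\phi_Ld(B+D^0)-\frac12\int\phi_L^2}\big\rangle\\
&=\big\langle F(-B+g_L)\,e^{D^{-g_L}(0)-\overline{D^{-g_L}}}\big\rangle .
\end{aligned}
$$

In the limit, $\overline{D^{-g_L}}\to m(0,-1)=c_t+t/6$. The remaining exponential is linear in $Z$, so we can average over $\eta$:

$$
\langle F(h^{y_+})\rangle=e^{-c_t-t/6}\int dz\,K_t(z)\,\big\langle F(-B+y_+)\,e^{B(z)-z_+}\big\rangle .
$$

The weight $e^{B(z)}$ has mean $e^{|z|/2}$ and adds the drift $\mathbf 1_{y>0}-\mathbf 1_{y>z}$ to $B$. It therefore moves the kink from $0$ to $z$. Moreover $K_t(z)e^{|z|/2-z_+}=e^{t/8}K_t(z+t/2)$. The choice $F=1$ recovers the known value $c_t=-t/24$, and we conclude that

$$
\langle F(h^{y_+})\rangle=\int dz\,K_t(z+t/2)\,\big\langle F\big(B+(y-z)_+\big)\big\rangle . \tag{20}
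$$

Thus a shock of unit strength keeps its form, and its position is Gaussian.

To apply this to the stationary response, put $N(x)=\int dy\,e^{(y-x)_+}\rho(y)\ge1$. Translation invariance gives $\langle\ln N(x)\rangle=\langle h^{y_+}(-x)\rangle-c_t$. The law (20) determines this mean up to a constant, which is fixed by $\langle\ln N(x)\rangle\to0$ as $x\to\infty$. Hence

$$
\langle\ln N(x)\rangle=\int dz\,(z-x)_+K_t(z-t/2). \tag{21}
$$

Let $G(x)=N(x)^{-1}\int_x^\infty dy\,e^{y-x}\rho(y)$. Direct differentiation gives

$$
(\ln N)'=-G,\qquad -G'=\rho/N+G-G^2\ge0 .
$$

These quantities are continuous in $x$ and have locally bounded moments, so (21) may be differentiated twice. We find $\langle G\rangle=Q$ and $\langle\rho/N+G-G^2\rangle=K_t(x-t/2)$. This is the exact relation

$$
S-S_0=\big\langle\rho\,(1-1/N)\big\rangle+\langle G^2\rangle . \tag{22}
$$

## 4. A fluctuating interface

We now bound the moments of $\rho$ from below by imposing a macroscopic deformation. Here $t\ge1$ and $v\ge0$.

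Let $\psi\ge0$ be Lipschitz with compact support, and let $\chi$ be Lipschitz with $\chi(0)=0$. Assume that $\psi'$ and $\chi'$ have compact support and bounded variation. Put $\psi_t(y)=t\psi(y/t)$ and $\chi_t(y)=t\chi(y/t)$.

Apply the Cameron-Martin formula to $B$, and to the bridge in (d) on an interval containing the support of $\psi_t$. Raising $H$ can only increase the weight in (d). For every functional $F\ge0$ we therefore have

$$
\begin{gathered}
\langle F(H,B)\rangle\ge\big\langle F(H+\psi_t,B+\chi_t)\,e^{-W}\big\rangle,\\
W=\int\psi_t'\,dH+\int\chi_t'\,dB+\frac12\int(\psi_t'^2+\chi_t'^2).
\end{gathered}\tag{23}
$$

Let $\mathcal E$ be the event that $|A(y)|+|B(y)|\le C_0\sqrt t\,(1+|y|/t)$ for all $y$. It has probability at least $1/2$ for large $C_0$, uniformly in $t$. For $B$ this follows from Brownian scaling. For $A$, (17) bounds the failure probability on $[nt^{2/3},(n+1)t^{2/3}]$ by

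$$
C\exp\big[-cC_0t^{1/6}(1+|n|t^{-1/3})\big],
$$

and the sum over integers $n$ is uniformly small.

Define

$$
\Phi(w)=-\frac{w^2}2+\psi(w)+\chi(w),\qquad J=\int\Big(\frac12\psi'^2+\psi+\frac12\chi'^2\Big).
$$

On $\mathcal E$, integration by parts gives $W=tJ+O(\sqrt t)$. After the deformation, $\rho(y)$ is proportional to $\exp[t\Phi(y/t)+O(\sqrt t(1+|y|/t))]$. The function $\Phi$ is locally Lipschitz and falls off quadratically. The logarithm of the normalization is therefore $t\max\Phi+O(\sqrt t)$. Taking $F=\rho(vt)^p$ in (23) and restricting to $\mathcal E$ gives, for every real $p$,

$$
\ln\langle\rho(vt)^p\rangle\ge t\big[p\,(\Phi(v)-\max\Phi)-J\big]-C\sqrt t . \tag{24}
$$

For $\psi$ we use the cusp

$$
\psi(w)=\tfrac12\big(r-|w-w_0|\big)_+^2 .
$$

It replaces an arc of the parabola by two tangents meeting at $w_0$, which is the height profile of a noise-induced soliton. It contributes $2r^3/3$ to $J$.

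For $p>0$ let $s=\min(p,2v/3)$, $w_0=v$ and $r=s/2$. Let $\chi'(w)=\min(w,s)$ on $[0,v]$ and zero elsewhere. Since $s\le v-s/2$, the function $\Phi$ increases for $w<0$, is constant on $[0,s]$, and is nonincreasing afterwards. Thus $\max\Phi=0$, and

$$
\Phi(v)=-\frac12\Big(v-\frac s2\Big)\Big(v-\frac{3s}2\Big),\qquad J=\frac{s^2}2\Big(v-\frac s2\Big).
$$

Either $p=s$ or $\Phi(v)=0$. The bracket in (24) therefore equals $s\Phi(v)-J=-\frac s2(v-\frac s2)^2=-I_p(v)$.

For $p=-q<0$ let $w_0=-q/2$ and $r=q/2$. Let $\chi'=-q$ on $[-q/2,v]$ and zero elsewhere. Then

$$
\max\Phi-\Phi(v)\ge\Phi(-q/2)-\Phi(v)=\frac{(v+q)^2}2,\qquad J=\frac{q^3}{3}+\frac{q^2v}2 .
$$

The bracket is at least $[(v+q)^3-v^3]/6=-I_p(v)$.

The constants in (24) are uniform for bounded $v$. This proves the lower bound in (8).

## 5. Statistics, dynamics, and scaling

### 5.1 Statistics

Let $x=vt\ge0$. By (a), the function $z\mapsto\rho(x+z)$ has the same law as

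$$
z\mapsto\frac{Z(0,z)\,e^{B(z)-vz}}{Z_-(-v)+Z_+(-v)} . \tag{25}
$$

For $s\ge0$ introduce

$$
G_s=\frac{\int_x^\infty dy\,e^{s(y-x)}\rho(y)}{\int dy\,e^{s(y-x)_+}\rho(y)} .
$$

This lies in $[0,1]$ and increases with $s$, with $G_0=\int_x^\infty\rho$ and $G_1=G$. By (25) it has the law of $Z_+(b)/[Z_-(-v)+Z_+(b)]$, where $b=s-v$.

Suppose $0<s\le2v/3$, so that $b\le-s/2$. The numerator is then at most $Z_-(s/2)+Z_+(-s/2)$. This quantity and the denominator are both increasing in $Z(0,\cdot)$ and $B$. By (c),

$$
\langle G_s^{\,s}\rangle\le\big\langle[Z_-(s/2)+Z_+(-s/2)]^{s}\big\rangle\,\big\langle[Z_-(-v)+Z_+(s-v)]^{-s}\big\rangle .
$$

Both factors have exactly the form (19). The terms in $c_t$ cancel, leaving

$$
\langle G_s^{\,s}\rangle\le\exp\Big(t\Big[\frac{s^3}{24}+\frac{(v-s)^3-v^3}6\Big]\Big)=\exp\Big[-\frac{ts}2\Big(v-\frac s2\Big)^2\Big]. \tag{26}
$$

For $p>0$ choose $s=\min(p,2v/3)$. Then $G_0^{\,p}\le G_s^{\,s}$, which proves (9). The case $v=0$ is trivial.

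For the pointwise bound let $t\ge1$, $\alpha=2(t+x^2)$ and $\delta=\alpha^{-2}$. Let $X$ be the sum of the suprema of $|A-A(x)|$ and $|B-B(x)|$ on $[x,x+\delta]$. On this interval $\rho(y)\ge\rho(x)e^{-X-1}$, so $\rho(x)\le\alpha^2e^{X+1}G_0$. By (17) and Brownian scaling, $\langle e^{p\alpha X}\rangle$ is bounded by a constant depending only on $p$. Hölder's inequality and $G_0\le1$ give

$$
\langle\rho(x)^p\rangle\le(e\alpha^2)^p\,\langle e^{p\alpha X}\rangle^{1/\alpha}\,\langle G_0^{\,p}\rangle^{1-1/\alpha}.
$$

Since $I_p(v)\le pv^2/2$, we have $tI_p(v)/\alpha\le p/4$. Thus (9) implies (10).

It remains to treat $p=-q<0$. From (25) and (c),

$$
\langle\rho(x)^{-q}\rangle\le2^q\,\langle Z(0,0)^{-q}\rangle\,\big\langle Z_-(-v)^q+Z_+(-v)^q\big\rangle .
$$

The lower tail in (17) bounds the first average by $\exp(qt/24+Ct^{5/9})$. Apply (19) with $(a,b)=(-v,-v-q)$ to bound $\langle Z_-(-v)^q\rangle$, and with $(a,b)=(q-v,-v)$ to bound $\langle Z_+(-v)^q\rangle$. Since $(q-v)^3+v^3\le(v+q)^3-v^3$, both are at most

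$$
\exp\Big(-\frac{qt}{24}+\frac t6\big[(v+q)^3-v^3\big]\Big).
$$

This matches section 4 and completes the proof of Theorem 1. The error $O(\sqrt t)$ for $p=1$ follows from (10) and (24).

The function $I_p(v)$ is continuously differentiable in $p$. By the Gärtner-Ellis theorem, $t^{-1}\ln\rho(vt)$ therefore satisfies a full large deviation principle with rate function $w\mapsto\sup_p[pw+I_p(v)]$. Its typical value is $-v^2/2$. All moments of order $p\ge2v/3$ freeze at a common rate, set by the rare histories in which the response at $vt$ is not exponentially small.

### 5.2 Dynamics

Both terms in (22) are nonnegative, so $S\ge S_0$. Since $1-G=N^{-1}\int_{-\infty}^x\rho\le1/N$, we also have

$$
S-S_0\le\langle\rho G\rangle+\langle G^2\rangle .
$$

Let $v\ge3/2$ and $s=\min(2,2v/3)\in[1,2]$. Then $G^2\le G_s^{\,s}$, and (26) gives $\langle G^2\rangle\le e^{-tI_2(v)}$. The pointwise estimate in (12) follows from Cauchy-Schwarz and (10) with $p=2$.

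For the integrated estimate, recall that $G$ is decreasing in $x$. Hence $\int_x^\infty\rho G\le G(x)\int_x^\infty\rho\le G(x)^2$. Also $I_2'\ge1$ on $[3/2,\infty)$, so

$$
\int_x^\infty dy\,e^{-tI_2(y/t)}\le e^{-tI_2(v)} .
$$

This proves (12).

The rate $I_p(v)$ is strictly increasing in $p$ on $[0,2v/3]$, so $I_2(v)>I_1(v)$ for $v>3/2$. The remainder in (12) is then exponentially smaller than $S_0$. The Gaussian tail estimate

$$
Q(vt)=\frac{K_t(vt-t/2)}{v-1/2}\,[1+O(1/t)]
$$

yields (13). This proves Theorem 2.

We turn to the dispersion law, taking $k\ge0$ by symmetry. The uniform limit (8), the bound (10) and Laplace's method give

$$
\Lambda(k)=\sup_v\,[kv-I_1(|v|)] .
$$

The supremum is attained at $v=\frac32\sqrt k$ for $k\le1$, and at $v=k+\frac12$ for $k\ge1$. This is (14). The second derivative of $\Lambda$ jumps from $3/4$ to $1$ at $k=1$.

For $k>1$, integration by parts gives exactly

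$$
\int dx\,e^{kx}S_0(x,t)=\Big(1-\frac1k\Big)e^{t(k^2+k)/2}.
$$

We split the integral of $e^{kx}(S-S_0)\ge0$ at $x=3t/2$. Below this point we use $S-S_0\le S+Q$, the bound (10), and $Q(x)\le e^{t-x}$. That part grows at rate at most $(3k-1)/2$. By (12), the other part grows at rate at most $\max_{v\ge3/2}[kv-I_2(v)]$.

Both rates are strictly below $\Lambda(k)$, because $kv-I_1(v)$ has its only maximum at $k+\frac12>\frac32$, where $I_2>I_1$. This proves (15) and Theorem 3.

### 5.3 Scaling

Restoring the units (4), the transition occurs at the velocity $v_c=3\lambda^2\Delta/8\nu^2$. Along rays, to leading order as $t\to\infty$,

$$
-\ln\langle u(x,t)u(0,0)\rangle\simeq
\begin{cases}
\dfrac8{27}\dfrac{\nu}{\Delta\lambda^2}\dfrac{|x|^3}{t^2}, & 0<|x|\le v_ct,\\[10pt]
\dfrac{(|x|-v_ct/3)^2}{4\nu t}, & |x|\ge v_ct,
\end{cases} \tag{27}
$$

and the dispersion law reads

$$
\Lambda(k)=\begin{cases}
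\lambda\,(\Delta/2\nu)^{1/2}\,|k|^{3/2}, & |k|\le1/x_0,\\[2pt]
\nu k^2+\frac13v_c|k|, & |k|\ge1/x_0 .
\end{cases} \tag{28}
$$

With the WKB identification $E=\Delta\Lambda$ and $\Pi=\Delta k$, the first line of (28) becomes $E=\lambda(2\nu)^{-1/2}|\Pi|^{3/2}$. The exponent $3/2$ of (3) thus holds on a whole interval of $k$, at every noise strength. For the correlations, the coefficients $2/3$ and $4/3$ are replaced by $1/\sqrt2$ and $8/27$. As a check, in the variable $y=x/(2^{1/3}t^{2/3})$ of [4], the reduced exponent $4x^3/27t^2$ equals $0.296\ldots\,y^3$, in agreement with the numerical value $0.295$.

Section 4 shows where the difference from (3) comes from. In the original units, a cusp with slope jump $2u_0$ costs $\frac43\nu\lambda u_0^3t/\Delta$, which is precisely the soliton action of [2] divided by $\Delta$. In (3) the amplitude is tied to the velocity by $\lambda u_0=x/t$. The optimal deformation on the slow branch has $\lambda u_0=x/3t$, and five sixths of its cost is paid by the initial profile.

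The cubic law also has a limited range. The velocity $v_c$ is proportional to $\Delta$, so at fixed $x/t$ and sufficiently weak noise the correlations lie on the diffusive branch. By (7), the cubic rate then governs only the response moments of order $p\ge|x|/v_ct$, which is of order $1/\Delta$.

## 6. Summary and conclusion

We have derived the exact decay rate of the stationary slope correlations along every ray, the corresponding dispersion law, and the growth rates of all real moments of the response. The soliton exponent $3/2$ holds up to a finite threshold. Beyond it the correlations are given by a single diffusing shock, with form factor $1-1/|k|$ and exponentially small corrections.

On the slow branch we have determined the amplitude only up to a factor $e^{O(\sqrt t)}$. The dispersion law (14) concerns the Laplace transform, and we make no claim about its continuation to Fourier modes. The method relies on the Brownian stationary state and does not extend as it stands to higher dimensions.
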